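# Hard Leptons, b-tags and Visible Mass in the Search for 3 TeV Gluinos in R-parity Violating Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

The couplings λ′₁₃₃ and λ′₂₃₃ allow the decay g̃ → t b ℓ. Biswas, Ghosh and Niyogi found a 5σ reach of 1.5–1.7 TeV for it at the 14 TeV LHC with 50 fb⁻¹. We propose a selection based on a hard lepton pair, the total visible mass and the number of b-tags. We derive a closed-form lower bound on its parton-level acceptance, valid for any stop heavier than the gluino and for any production spin correlations. The production kinematics enter through a single rapidity moment. The background is normalised to a published CMS prediction, multiplied by estimated factors for QCD radiation and b-tagging. With these inputs and unit branching ratio, the 5σ reach is 2.2 TeV with 50 fb⁻¹ and 3.0 TeV with 3 ab⁻¹, and the expected exclusion extends to 3.1–3.2 TeV. The discovery reach exceeds 2.8 TeV, the largest mass reported as excluded for these couplings, unless the background is underestimated by about a factor of ten.

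## 1 Introduction

When R-parity is broken, the lightest superpartner decays and gluino events need not contain missing momentum. Biswas, Ghosh and Niyogi [1] studied gluino pairs decaying through λ′₁₃₃ and λ′₂₃₃. They compared a trilepton search with one using a tagged top-jet. For the direct decay g̃ → t b ℓ, their better search keeps about 6% of the signal and leaves 0.13 fb of background.

The data have since overtaken their mass range. ATLAS excludes gluinos up to 2.2 TeV in cascades ending in light-flavour LQD̄ decays [2]. The most complete study we know is the recent Run 2 recast of Dreiner et al. [3]. It finds its strongest gluino limits for λ′₁₃₃, reaching 2.8 TeV for a cascade through a nearly degenerate bino. The closest High-Luminosity LHC (HL-LHC) projection is by Duggan et al. [4], who quote a sensitivity of 2.8 TeV for g̃ → t t̃ with λ′₂₃₂. A useful new strategy must therefore reach beyond 2.8 TeV.

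At 3 TeV the HL-LHC produces only about 45 gluino pairs, so a 6% efficiency is too small. We require neither a third lepton nor a reconstructed top, and use the invariant mass of the whole visible event. This variable has two advantages:

- For the signal it is bounded below by Lorentz invariants of the separate gluino decays, so the acceptance can be bounded analytically.
- For the background it reduces at lowest order to the four-body mass M_ℓℓjj, whose multi-TeV spectrum CMS has published [5].

The individual cuts are not new. CMS has used the mass of two leptons and several jets to search for pairs of heavy Majorana fermions [6], and a lepton–b mass cut to remove top decays [7]. Our contributions are the acceptance bound and the reach it gives for this decay.

No events were simulated for this work. The acceptance bound is derived, whereas the background is an estimate, and the reach is conditional on it.

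Section 2 defines the scenario. Section 3 gives the selection, the acceptance and the backgrounds. Section 4 presents the reach and its dependence on the inputs, and Section 5 concludes.

## 2 The RPV scenario

We take W ⊃ λ′_{i33} L_i Q₃ D₃ᶜ with one coupling at a time, so that ℓ = e or ℓ = μ. The process is scenario-1 of [1],

$$pp\to\tilde g\tilde g,\qquad \tilde g\to \bar t\,b\,\ell^+ \ \text{ or }\ t\,\bar b\,\ell^- ,$$

mediated by a virtual stop. As in [1], the decay is prompt and has unit branching ratio. We return to the competing mode g̃ → b b̄ ν in Section 4.2.

Let m be the gluino mass, r = m²_t̃/m² > 1, and x_a = 2E_a/m in the gluino rest frame. We neglect m_t compared with m, so the decay products of a top are collinear with it. The spin-summed squared amplitude is proportional to (p_g̃·p_t)(p_ℓ·p_b)/(m²_bℓ − m²_t̃)². Since m²_bℓ = m²(1 − x_t),

$$d\Gamma\propto\frac{x_t(1-x_t)}{(r-1+x_t)^2}\,dx_t\,dx_\ell,\qquad 1-x_t\le x_\ell\le 1 . \tag{2.1}$$

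Three properties of this decay will be needed.

**(i) Isotropy.** For a gluino with spin vector s, the two conjugate modes replace p_g̃ by p_g̃ ± ms with opposite signs. Their sum is independent of s. In a charge-blind selection the two gluinos therefore decay independently and isotropically, whatever their spin correlation at production. This is a known property of Majorana fermions [8].

**(ii) The heavy stop is the worst case.** For r → ∞ the density of x_t is 12x²(1 − x). A finite r multiplies it by a decreasing function of x. A decreasing and an increasing function have non-positive covariance, so every increasing φ satisfies

$$\langle\varphi(x_t)\rangle\le\int_0^1 12x^2(1-x)\,\varphi(x)\,dx . \tag{2.2}$$

**(iii) The lepton is hard.** At fixed x_t the variable x_ℓ is uniform on [1 − x_t, 1]. The conditional mean of 1/x_ℓ is −ln(1 − x_t)/x_t, which increases with x_t. Hence

$$\langle 1/x_\ell\rangle\le-12\int_0^1x(1-x)\ln(1-x)\,dx=\tfrac53 . \tag{2.3}$$

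For the production cross-section at 14 TeV we use

$$\sigma(m)=1.56\ \text{fb}\times\exp[-4.65\,(m/\text{TeV}-2)] , \tag{2.4}$$

normalised to the NLO value at 2 TeV in [1]. The slope can be checked against the 13 TeV NNLO_approx+NNLL values [9], which are about 0.017 fb at 2.8 TeV and 0.0062 fb at 3.0 TeV.

Multiplying √s and all other scales by 14/13 multiplies a cross-section by (13/14)², up to logarithmic running (see e.g. [10]). These values then become about 0.0145 fb at 3.015 TeV and 0.0053 fb at 3.231 TeV. Equation (2.4) gives 0.0139 fb and 0.0051 fb.

## 3 Signal, backgrounds and search strategy

### 3.1 Selection

We start from the CMS excited-lepton selection [5] and multiply its thresholds by 14/13.

- **Cut-I.** There are exactly two isolated leptons of flavour ℓ, with any charges, and at least two jets. At 13 TeV the p_T thresholds are 230 and 35 GeV for electrons, 53 and 25 GeV for muons, and 50 GeV for jets.
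- **Cut-II.** m_ℓℓ > M₀ = (14/13) × 500 GeV ≈ 538 GeV.
- **Cut-III.** M_vis > X, where M_vis is the invariant mass of all isolated leptons and all jets with |η| < 2.4. We take X = 3.50 TeV for 50 and 300 fb⁻¹, and X = (14/13) × 4.5 TeV ≈ 4.85 TeV for 3 ab⁻¹.
- **Cut-IV.** Events are sorted into two bins, with exactly two and with at least three b-tags. A tag is counted only if the jet has mass above 175 GeV with each of the two leptons.

A lepton and a b quark from the same top have m_ℓb ≤ (m_t² − m_W²)^{1/2} = 153 GeV. The b quarks of dileptonic tt̄ events are therefore not counted in Cut-IV.

### 3.2 Signal acceptance

Let A be the parton-level probability that an event meets all of the following conditions:

- neither top gives a further lepton of flavour ℓ;
- both tops and both primary b quarks have |η| < 2.4;
- Cuts II and III are passed.

Let C = ⟨cosh 2y⟩, where y is the laboratory rapidity of a gluino. We show that for every r > 1, every production distribution and m < X < 2m,

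$$\boxed{\,A\ \ge\ 0.722\left[1-\frac{25}{9}\frac{M_0^2}{m^2}-0.066\,C\right]-0.483\,d^3(2-d),\qquad d=\Big(\frac Xm-1\Big)^2 .} \tag{3.1}$$

In steps 1–3 the two gluino momenta p₁ and p₂ are fixed and arbitrary.

**1. Dilepton mass.** Write cosh χ = p₁·p₂/m² and work in the rest frame of gluino 1. The first lepton is isotropic, with energy x_{ℓ1}m/2. The second has energy x_{ℓ2}Dm/2. By isotropy of the second decay, the Doppler factor D is uniform on [e^{−χ}, e^{χ}]. Thus

$$m_{\ell\ell}^2=m^2\,x_{\ell1}\,x_{\ell2}\,D\,U ,$$

where U = (1 − cos θ_ℓℓ)/2 is uniform on [0, 1] and the four factors are independent.

Now P(U < u) ≤ u for all u ≥ 0, and ⟨1/D⟩ = χ/sinh χ ≤ 1. With (2.3),

$$P(m_{\ell\ell}<M_0)\le\frac{M_0^2}{m^2}\,\langle1/x_\ell\rangle^2\,\frac{\chi}{\sinh\chi}\le\frac{25}{9}\frac{M_0^2}{m^2}. \tag{3.2}$$

**2. Pseudorapidity.** Write the gluino transverse momentum as m sinh ρ, directed along x. A massless daughter with rest-frame direction **n** has η − y > Δ exactly when

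$$n_z-n_x\sinh\rho\,\tanh\Delta>\cosh\rho\,\tanh\Delta .$$

This region is a spherical cap. For Δ ≥ 0 its probability is

$$\frac12\left[1-\frac{\cosh\rho\,\sinh\Delta}{\sqrt{1+\cosh^2\!\rho\,\sinh^2\!\Delta}}\right]\le\frac{1-\tanh\Delta}{2}\le e^{-2\Delta}.$$

The final bound holds trivially for Δ < 0. Adding the two beam directions gives P(|η| > 2.4) ≤ 2e^{−4.8} cosh 2y. After averaging over production, the probability that any of the four quarks is lost is at most 8e^{−4.8}C < 0.066 C.

**3. Visible mass.** Let k_i be the momentum of the non-neutrino decay products of gluino i. If the four quarks are in the acceptance, the reverse triangle inequality gives

$$M_{\rm vis}\ \ge\ \sqrt{k_1^2}+\sqrt{k_2^2}. \tag{3.3}$$

If both tops decay hadronically, the right side is 2m and Cut-III is passed.

Suppose instead that one top decays leptonically, and its neutrinos carry a fraction ξ of its momentum. For that gluino k² ≥ m²(1 − x_t ξ). Cut-III is then passed whenever x_t ξ < z, where z = 1 − d.

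The neutrinos cannot take the momentum of the b quark from the top. Therefore ξ ≤ 1 − (1 − w)V, where w = m_W²/m_t² = 0.217 and V = (1 + cos θ*)/2. Here θ* is the angle of the b quark to the top direction, measured in the top rest frame. This bound also covers W → τν.

The spin analysing power of the b quark has magnitude (1 − 2w)/(1 + 2w) < 0.4. The density of V is thus below 1.4 for any top polarisation. Failure requires V ≤ (1 − z/x_t)/(1 − w). Since 1.4/(1 − w) < 1.8, equation (2.2) gives

$$P(x_t\xi\ge z)\le1.8\,\big\langle(1-z/x_t)_+\big\rangle\le1.8\int_z^1 12x(1-x)(x-z)\,dx=1.8\,d^3(2-d). \tag{3.4}$$

**4. Combination.** A W decays hadronically with probability 0.674. It gives a lepton of flavour ℓ, directly or through a τ, with probability 0.127. Other leptonic decays make up the remaining 0.199.

We count only two classes of events. Those with two hadronic tops have probability 0.454. Those with one hadronic top and one "other leptonic" top have probability 0.268.

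The class is independent of the gluino decay kinematics. We subtract the failures of steps 1 and 2 from both classes, and the failure (3.4) from the second class. This gives (3.1).

**On-shell stops.** The bound also holds for g̃ → t t̃ followed by t̃ → bℓ, provided m_t̃ ≥ 0.633 m, m − m_t̃ ≫ m_t and X ≤ 1.7 m.

In that case x_t = 1 − m²_t̃/m² ≤ 0.6 is fixed, and x_ℓ is again uniform on [1 − x_t, 1]. Equation (2.3) holds because −ln(0.4)/0.6 < 5/3. Equation (3.4) holds because (1 − z/0.6)₊ ≤ (1 − z)³(1 + z) for z ≥ 1/2. Indeed, this is true at z = 1/2, and up to z = 0.6 the left side falls faster.

For m = 3 TeV this covers stops down to 1.9 TeV. That is about where the direct limits of 1.8–1.9 TeV on t̃ → bℓ end [11].

**From acceptance to yields.** We use three inputs.

- *Rapidity moment.* We take C = 2. For a Gaussian distribution this means an r.m.s. rapidity of 0.59, which is generous since a 3 TeV gluino has |y| < 1.5.
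- *Lepton efficiency.* CMS quotes an acceptance times efficiency of about 55% (ee) and 73% (μμ) for TeV-scale leptons in ℓℓjj events [5]. We multiply by 0.9 to allow for isolation and threshold losses in our busier events. This gives ε_ℓℓ = 0.495 and 0.657.
- *Tagging.* Each of the four b quarks gives a counted tag independently, with probability ε_b = 0.6. For comparison, CMS quotes a typical 68% at a light-jet mistag rate of 1% [12].

The yield before tagging and the yields in the two bins are

$$S=\mathcal L\,\sigma(m)\,\epsilon_{\ell\ell}\,A,\qquad s_2=0.346\,S,\qquad s_3=0.475\,S . \tag{3.5}$$

Table 1 evaluates S with A set to its lower bound. At 3 TeV, 21% (ee) and 28% (μμ) of the produced pairs enter one of the two bins.

| 𝓛 (fb⁻¹) | m (TeV) | σ (fb) | A | S (ee) | S (μμ) |
|---|---|---|---|---|---|
| 50 | 2.0 | 1.56 | 0.358 | 13.8 | 18.3 |
| 50 | 2.2 | 0.616 | 0.473 | 7.2 | 9.6 |
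| 50 | 2.3 | 0.387 | 0.500 | 4.8 | 6.4 |
| 300 | 2.5 | 0.153 | 0.530 | 12.0 | 15.9 |
| 300 | 2.6 | 0.0958 | 0.539 | 7.7 | 10.2 |
| 3000 | 2.8 | 0.0378 | 0.445 | 25.0 | 33.2 |
| 3000 | 2.9 | 0.0237 | 0.489 | 17.2 | 22.9 |
| 3000 | 3.0 | 0.0149 | 0.520 | 11.5 | 15.3 |
| 3000 | 3.1 | 0.00937 | 0.540 | 7.5 | 10.0 |
| 3000 | 3.2 | 0.00589 | 0.554 | 4.8 | 6.4 |

*Table 1. Signal yields before tagging, from (2.4), (3.1) and (3.5).*

### 3.3 Backgrounds

CMS gives detector-level predictions for Cuts I and II in bins of M_ℓℓjj, the mass of the two leptons and the two leading jets [5]. They include Drell–Yan, which dominates at high mass, together with tt̄, single top, dibosons and W+jets. No charge requirement is listed in the selection, and we treat the yields as charge-inclusive.

| M_ℓℓjj (TeV) | ee predicted | ee observed | μμ predicted | μμ observed |
|---|---|---|---|---|
| 3.25–4.5 | 1.6 (+0.8, −0.7) | 5 | 2.4 (+0.9, −1.2) | 2 |
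| above 4.5 | 0.24 (+0.17, −0.24) | 0 | 0.47 (+0.31, −0.32) | 1 |

*Table 2. CMS yields for 77.4 fb⁻¹ at 13 TeV, from Table 1 of [5].*

Scaling the predictions as in Section 2 gives the cross-section σ₄ for M_ℓℓjj > X at 14 TeV:

- for X = 3.50 TeV, σ₄ = 0.0205 fb (ee) and 0.0320 fb (μμ);
- for X = 4.85 TeV, σ₄ = 0.00267 fb (ee) and 0.00524 fb (μμ).

We write the background in tag bin n as

$$b_n=K\,f_n\,\mathcal L\,\sigma_4 . \tag{3.6}$$

Here K accounts for replacing M_ℓℓjj by M_vis, and f_n is the fraction of events in bin n. The following values of K and f_n are estimates, not bounds.

**Radiation.** For two central jets M_vis = M_ℓℓjj, so K = 1 + O(α_s). The steep spectrum enhances the correction, and we exponentiate it as is done for jet quenching [13].

Extra jets of energies E_i make M_ℓℓjj smaller than M_vis by approximately ΣE_i. If the M_vis spectrum falls as e^{−kM}, then 1/K = ⟨exp(−kΣE_i)⟩. For independent emissions with density dn,

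$$\ln K=\int dn\,\big(1-e^{-kE}\big).$$

We include two sources of soft radiation:

- central emission, with dn = (2C_Aα_s/π) dη dp_T/p_T and E = p_T cosh η;
- emission outside the two R = 0.4 jets, with dn = (2C_Aα_s/π)(dθ/θ)(dE/E) for R < θ < 1.

Cutting off p_T and E respectively at p_max gives

$$\ln K=\frac{2C_A\alpha_s}{\pi}\left[\int_{-2.4}^{2.4}\!d\eta\;{\rm Ein}(kp_{\max}\cosh\eta)+2\ln\frac1R\;{\rm Ein}(kp_{\max})\right], \tag{3.7}$$

where Ein(x) = ∫₀ˣ(1 − e^{−t}) dt/t.

We choose the parameters so as to make K large. Every parton is given the gluon colour charge, and p_max = 1 TeV. We take k = 2 TeV⁻¹, although Table 2 gives slopes of only 1.3–1.5 TeV⁻¹ between our two thresholds. With α_s = 0.09,

$$\ln K=0.172\times(9.42+2.42)=2.03 ,$$

and we adopt K = 8.

**Tags.** We model counted tags as coming from two independent Poisson sources.

- *Single tags* have mean ν = 0.2 per event, corresponding to five jets at 4% each. They represent light-jet mistags, charm, single b jets, and top b quarks that evade the mass condition.
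- *Resolved b-quark pairs* have mean h = 0.05 per event. They represent gluon splitting and processes such as tt̄ℓℓ, which is not among the samples of [5]. Each quark is tagged with probability ε_b.

The sources yielding one tag and two tags then have means a = ν + 2hε_b(1 − ε_b) = 0.224 and c = hε_b² = 0.018. Hence

$$f_2=e^{-a-c}\Big(\frac{a^2}{2}+c\Big)=0.034,\qquad f_3=1-e^{-a-c}\Big(1+a+\frac{a^2}2+c\Big)=0.0053 . \tag{3.8}$$

## 4 Results and discussion

### 4.1 Discovery and exclusion reach

We use the median likelihood-ratio significance [14],

$$Z^2=2\sum_{n=2,3}\Big[(s_n+b_n)\ln\Big(1+\frac{s_n}{b_n}\Big)-s_n\Big]. \tag{4.1}$$

Table 3 lists the backgrounds and the yield S₅ for which Z = 5. The reach follows by interpolating ln S in Table 1.

| 𝓛 (fb⁻¹) | Channel | b₂ | b₃ | S₅ | 5σ reach (TeV) |
|---|---|---|---|---|---|
| 50 | ee | 0.28 | 0.043 | 6.1 | 2.24 |
| 50 | μμ | 0.43 | 0.067 | 6.8 | 2.28 |
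| 300 | ee | 1.66 | 0.26 | 10.1 | 2.54 |
| 300 | μμ | 2.60 | 0.40 | 11.6 | 2.57 |
| 3000 | ee | 2.17 | 0.34 | 11.0 | **3.01** |
| 3000 | μμ | 4.25 | 0.66 | 13.7 | **3.03** |

*Table 3. Discovery reach for one experiment. The last digit of the reach is kept only so that the arithmetic can be checked.*

For example, a 3 TeV gluino in the ee channel gives (s₂, s₃) = (3.98, 5.47) with 3 ab⁻¹. Then Z² = 4.9 + 22.1, or Z = 5.2. The μμ channel gives Z = 5.4.

Because the counts are small, we check (4.1) against exact Poisson probabilities in the three-tag bin alone. With 3 ab⁻¹, seven ee events have p = 7 × 10⁻⁸ and nine μμ events have p = 4 × 10⁻⁸. Both remain beyond 5σ if the background is 20% larger.

These counts are reached in half of all experiments when s₃ + b₃ = 6.67 and 8.67. This requires S = 13.3 and 16.9, or m = 2.96 and 2.98 TeV. At 50 fb⁻¹, the same check on the sum of the two bins gives 2.18 and 2.22 TeV.

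For exclusion, note that b₃ < ln 2 in both channels at 3 ab⁻¹. The median background-only outcome is therefore an empty three-tag bin, for which CL_s = e^{−s₃}. The 95% limit is s₃ = 3.0, or S = 6.3. The expected exclusion is **3.14 TeV** for λ′₁₃₃ and **3.20 TeV** for λ′₂₃₃.

### 4.2 Dependence on the inputs

The cross-section falls by a factor e every 215 GeV, so the reach depends only logarithmically on the inputs. Table 4 changes them one at a time.

| Change | S₅ (ee, μμ) | Reach in TeV (ee, μμ) |
|---|---|---|
| None | 11.0, 13.7 | 3.01, 3.03 |
| Signal ε_b = 0.5, background unchanged | 14.5, 18.3 | 2.94, 2.96 |
| Background × 3 | 15.8, 20.2 | 2.92, 2.93 |
| Signal rate halved | 22.0, 27.4 | 2.83, 2.85 |
| Background × 10 | 24.8, 32.5 | 2.80, 2.81 |

*Table 4. Variations of the 5σ reach with 3 ab⁻¹. S₅ is to be compared with the unmodified yields of Table 1.*

The factor of three is larger than the uncertainties on the CMS predictions. Halving the signal represents the sizeable parton-density uncertainty at these masses. Doubling C lowers the reach by about 50 GeV.

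These rows treat the background as known when the search is performed. The factors K and f_n can be tested in data by inverting Cut-II, and the top contribution can be measured in eμ events. We have not modelled pile-up at the HL-LHC.

The branching ratio matters more than these inputs. If sbottom exchange makes g̃ → b b̄ ν as frequent as g̃ → t b ℓ, the dilepton signal falls by a factor of four. The reach of this selection is then about 2.6 TeV, and channels with missing momentum should be added.

### 4.3 Comparison with earlier analyses

For a 2 TeV gluino and 50 fb⁻¹, the top-jet search of [1] gives 1.35 for the measure s/√(s + b) used there. Summing our two bins gives (s, b) = (11.3, 0.32) for ee and (15.1, 0.50) for μμ. The same measure is then 3.3 and 3.8, although we include detector efficiencies and Drell–Yan production, which [1] does not. The gain is therefore not just a result of the choice of statistic.

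We can also apply (4.1) to the top-jet search, with its 6% efficiency and 0.131 fb of background. It then needs 16.5 signal events at 50 fb⁻¹ and 103 at 3 ab⁻¹. Table 5 collects the comparison.

| Analysis | Quantity | Mass (TeV) |
|---|---|---|
| Ref. [1], as published | 5σ, 50 fb⁻¹ | 1.5–1.7 |
| Ref. [1], top-jet cuts with (4.1) | 5σ, 50 fb⁻¹ / 3 ab⁻¹ | 1.75 / 2.2 |
| Ref. [3], λ′₁₃₃ cascade | Run 2 exclusion | up to 2.8 |
| Ref. [4], λ′₂₃₂ | projected sensitivity, 3 ab⁻¹ | 2.8 |
| This work | 5σ, 50 fb⁻¹ / 3 ab⁻¹ | **2.2 / 3.0** |
| This work | expected exclusion, 3 ab⁻¹ | **3.1–3.2** |

*Table 5. The entries from [3] and [4] concern related decay chains, not the identical one.*

The 50 fb⁻¹ entries serve only to compare methods, since the existing limits [2, 3] already probe those masses. The 3 ab⁻¹ reach lies beyond what Run 2 can test. That run produced only about 2.3 gluino pairs per experiment at 2.8 TeV, and fewer than one at 3 TeV.

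## 5 Conclusion

We have proposed a search for g̃ → t b ℓ that uses a hard lepton pair, the total visible mass and two or more b-tags. Equation (3.1) bounds its parton-level acceptance from below without a choice of stop mass or a simulation of the production process. At 3 TeV the selection keeps 21–28% of the signal, compared with about 6% for the top-jet search of [1].

With the background normalised to CMS predictions, the 5σ reach rises from 1.5–1.7 TeV to 2.2 TeV at 50 fb⁻¹, and reaches 3.0 TeV at the HL-LHC. The expected exclusion there is 3.1–3.2 TeV.

These numbers are projections. They assume unit branching ratio, the stated efficiencies and the estimates (3.7) and (3.8), which a detector-level study should test. We have not treated the light-neutralino cascade that forms the second scenario of [1].
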